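\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Hyperbolic structures of horocyclic products are quotients of the factors}
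\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the poset of hyperbolic structures on every group $G$ acting geometrically on a horocyclic product $X_1\bowtie\dots\bowtie X_n$ of Gromov hyperbolic spaces. For positive actions on products of two $\CAT(-\kappa)$ spaces, Caplinger showed that this poset is Y-shaped, leaving its two branches undetermined. We allow any number of factors, remove the positivity and $\CAT(-\kappa)$ hypotheses, and determine the branches. Each is the product of a lattice of ideals in a nilpotent Lie algebra and a lattice of actions on trees. In particular, every quasi-parabolic structure on $G$ is an action on a millefeuille space.
\end{abstract}

\maketitle

\section{Introduction}

The cobounded actions of a group $G$ on Gromov hyperbolic spaces, taken up to coarsely equivariant quasi-isometry, are the \textit{hyperbolic structures} of Abbott, Balasubramanya and Osin \cite{ABO}. They form a poset $\cH(G)$, in which $Z\preceq Z'$ when some coarsely equivariant map $Z'\to Z$ is coarsely Lipschitz. Its minimum is the elliptic structure $\ast$. Every other structure is lineal, quasi-parabolic or of general type.

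Complete descriptions of $\cH(G)$ are known for lamplighter groups \cite{Bal}, solvable Baumslag--Solitar groups \cite{AR1}, Anosov mapping tori of the $2$-torus \cite{AR2}, and some further metabelian groups \cite{ABPR,ABR}. Caplinger \cite[Theorem 1.1]{Cap} explained geometrically why many of the answers look alike. Suppose that $G$ acts geometrically on a horocyclic product $X\bowtie Y$ of proper, geodesically complete $\CAT(-\kappa)$ spaces, and that the action is \textit{positive}, that is, it does not exchange the factors. He proved that $\cH(G)$ is then a \textit{Y-poset}: two branches, with maxima $X$ and $Y$, meet in the unique lineal structure. As he points out, the theorem does not say what the branches are.

In this paper we compute the whole poset, for any number of factors and without positivity. Let $X_1,\dots,X_n$ be hyperbolic spaces with height functions $h$ (negatives of Busemann functions), and put
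$$P=X_1\bowtie\dots\bowtie X_n=\Big\{(p_1,\dots,p_n)\ \Big|\ \sum h(p_i)=0\Big\},\qquad V=\Big\{v\in\R^n\ \Big|\ \sum v_i=0\Big\}.$$
Write $\chi_i\in V^*$ for the $i$th coordinate. The remaining terms are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $X_1,\dots,X_n$ be geodesic hyperbolic spaces, each with a height function about a non-isolated boundary point, and each covered by its vertical lines. Give $P$ the metric defined by an admissible monotone norm, and let $G$ act geometrically on $P$. Then $G$ coarsely permutes the factors through a subgroup $W\leq\Sym(n)$, and the following hold.
\begin{enumerate}
\item $G$ has no structure of general type. Its lineal structures $L_\lambda$ correspond bijectively to the $W$-invariant lines $\R\lambda\subset V^*$, and each strictly dominates only $\ast$.
\end{enumerate}
If $W$ fixes $i$, then $X_i$ defines a quasi-parabolic structure. Let $\cP_i(G)$ be the poset of non-elliptic structures that it dominates.
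\begin{enumerate}[resume]
\item Every quasi-parabolic structure lies in exactly one of the posets $\cP_i(G)$. The minimum of $\cP_i(G)$ is $L_{\chi_i}$, which is its only lineal element.
\end{enumerate}
The structure $X_i$ is represented by a millefeuille space $M$, the fibered product of a Heintze group $S=N\rtimes\R$ and a tree $T$. Let $H$ be the closure of the image of $G$ in $\Isom(M)$, and let $U\leq H$ be the subgroup preserving heights. Choose $t\in H\setminus U$, and let $K\leq H$ be the pointwise stabilizer of its axis.
\begin{enumerate}[resume]
\item $\cP_i(G)$ is anti-isomorphic to the poset of closed subgroups $K\leq E\leq U$ which are normalized by $t$ and commensurated by $H$.
\item $\cP_i(G)\cong\cI^{\mathrm{op}}\times\cT$, where $\cI$ is the lattice of $G$-invariant ideals of $\Lie(N)$, and $\cT$ consists of the non-elliptic structures $T'\preceq T$ represented by locally finite trees. The pair $(\Lie(J),T')$ corresponds to the fibered product of $J\backslash S$ and $T'$. The poset $\cP_i(G)$ is a lattice of finite length, and all its elements are represented by millefeuille spaces.
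\end{enumerate}
\end{theorem}

For $n=2$ the space $V$ is a line, and positivity means $W=1$. Thus Parts 1 and 2 contain \cite[Theorem 1.1]{Cap} and settle the case it excludes.

\begin{corollary}
Let $n=2$. If the action is positive, then $\cH(G)$ is a Y-poset whose branches are given by Parts 3 and 4. Otherwise $\cH(G)$ consists of $\ast$ and a single lineal structure.
\end{corollary}

Properness plays no role in the first two parts, and we prove the following stronger statement. Let $\cH(G,P)$ be the set of hyperbolic structures dominated by $P$.

\begin{theorem}\label{thm:general}
Let $P$ be as above. Suppose that $G$ acts coboundedly on $P$ by isometries, or more generally that it has a cobounded quasi-action on $P$ which respects heights (Definition \ref{def:respect}). Then Parts 1 and 2 of Theorem \ref{thm:main} hold for $\cH(G,P)$. Parts 3 and 4 hold for each $W$-fixed factor which is quasi-isometric to a proper geodesic space.
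\end{theorem}

This covers, for example, the action of $F\wr\Z$ on a horocyclic product of two locally infinite trees, where $F$ is any infinite group. It also covers all finitely generated groups quasi-isometric to $P$ whenever quasi-actions on $P$ are known to respect heights, as for Sol and the Diestel--Leader graphs \cite{EFW}. We prove no new quasi-isometric rigidity statement here.

\vspace{.3cm}

\noindent\textbf{Proof outline.} We first show that isometries of $P$ act affinely on heights, up to bounded error. The reason is that the functions $-h(p_i)$ are approximated by distance functions, up to constants, and sum to zero. Isometries of horocyclic products were previously described for trees \cite{BNW} and for two $\CAT(-\kappa)$ factors \cite{CL}.

Next, a bound on translation lengths shows that the height function of a non-elliptic structure $Z$ pulls back to a linear functional $\lambda$ on $V$. Unless $\lambda$ is a positive multiple of $\chi_j$, the $j$th coordinate of a point of $P$ can be changed along a path that descends in $Z$ and then returns. The endpoints of such a path are close in $Z$. So $Z$ sees at most one factor, which gives Parts 1 and 2.

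For Parts 3 and 4, we rescale the $Z$-bounded subsets of $U$ by powers of $t$. In the limit they become a closed subgroup, and local compactness shows that this subgroup determines $Z$. The framework of confining subsets is due to Caprace, Cornulier, Monod and Tessera \cite{CCMT}. The idea of describing such subsets through a completion appears, for metabelian groups, in \cite{AR1,ABPR}.

\vspace{.3cm}

\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} collects definitions and quoted results, and Section \ref{sec:isom} treats isometries. Section \ref{sec:max} proves Parts 1 and 2, and Section \ref{sec:branches} proves Parts 3 and 4. Section \ref{sec:examples} contains examples.

\section{Hyperbolic structures and horocyclic products}\label{sec:prelim}

\subsection{Actions and quasi-actions}

A \textit{quasi-action} assigns to each $g\in G$ a quasi-isometry, with uniform constants, so that the action axioms hold up to uniformly bounded error. An isometric action is \textit{geometric} if it is metrically proper and cobounded. By the Milnor--Schwarz argument (see \cite[Section 3]{ABO}), a cobounded quasi-action on a length space is equivalent to the action on the Cayley graph of $\{g\mid d(x,gx)\leq R\}$ for large $R$. It therefore defines a hyperbolic structure if the space is hyperbolic. It also follows that $Z\preceq Z'$ if and only if every subset of $G$ with bounded orbits in $Z'$ has bounded orbits in $Z$. In particular, $\cH(G,P)=\cH(G)$ for geometric actions. Dominating maps between cobounded actions are coarsely surjective, and unique up to bounded error.

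We use Gromov's classification as in \cite[Section 3]{CCMT}. A lineal structure is quasi-isometric to $\R$. A quasi-parabolic structure has infinite boundary, in which $G$ fixes a unique point. In a structure of general type, every finite index subgroup of $G$ contains a free group of rank two with quasi-isometrically embedded orbits.

A closed subgroup $E$ of a locally compact group $H$ is \textit{commensurated} by $H$ if for every compact $C\subset H$ there is a compact $C'\subset H$ with $EC\subset C'E$.

\subsection{Height functions}

Let $X$ be a geodesic space whose Gromov products satisfy $(x,z)_w\geq\min\{(x,y)_w,(y,z)_w\}-\delta$. It need not be proper. A \textit{height function} about $\xi\in\partial X$ is, up to an additive constant, a limit $h(x)=\lim\,(d(o,w_k)-d(x,w_k))$ along a non-principal ultrafilter, where $w_k\to\xi$. Height functions are $1$-Lipschitz and unbounded, and two of them about the same point differ by a constant up to an error depending only on $\delta$. Their level sets are \textit{horospheres}. The \textit{merging height} of $x$ and $y$ is
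$$m(x,y)=\tfrac12\big(d(x,y)+h(x)+h(y)\big)=\lim\big(d(o,w_k)-(x,y)_{w_k}\big)+h(o).$$
We have $h(x)\leq m(x,y)\leq h(x)+d(x,y)$, and hyperbolicity gives
\begin{equation}\label{eq:ultra}
m(x,z)\leq\max\{m(x,y),m(y,z)\}+\delta.
\end{equation}
Two applications of this inequality show that
\begin{equation}\label{eq:isosceles}
m(x,y)>m(y,z)+\delta\quad\Longrightarrow\quad|m(x,z)-m(x,y)|\leq\delta.
\end{equation}
Fix $\eps>0$ with $e^{2\eps\delta}\leq2$. The next lemma is the usual chain inequality behind visual metrics.

\begin{lemma}\label{lem:chain}
For $k\geq1$ and $x_0,\dots,x_k\in X$, we have $e^{\eps m(x_0,x_k)}\leq2\sum_{j=1}^ke^{\eps m(x_{j-1},x_j)}$.
\end{lemma}

\begin{proof}
Call the sum $\Sigma$. Choose a step such that the terms before it and the terms after it each sum to at most $\Sigma/2$. This cuts the chain into at most three pieces. By induction, the endpoints of each piece satisfy $e^{\eps m}\leq\Sigma$. Now apply \eqref{eq:ultra} twice.
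\end{proof}

\begin{lemma}\label{lem:path}
There are $c,C>0$, depending only on $\eps$, such that a path from $x$ to $y$ on which $h\leq\mu$ has length at least $|h(x)-h(y)|+c\,e^{\eps(m(x,y)-\mu)}-C$.
\end{lemma}

\begin{proof}
If the length is $\ell$, sample the path at points $x=x_0,\dots,x_k=y$ with steps at most $1$ and $1\leq k\leq\ell+1$. Lemma \ref{lem:chain} gives $e^{\eps(m(x,y)-\mu)}\leq2e^\eps\sum_{j=0}^ke^{\eps(h(x_j)-\mu)}$. Put $a=\max\{h(x),h(y)\}$. For each integer $s$ with $0\leq s\leq|h(x)-h(y)|-1$, select an $x_j$ with height in $(a-s-1,a-s]$. The selected terms sum to at most $(1-e^{-\eps})\inv$, and every other term is at most $1$. So the sum is at most $\ell-|h(x)-h(y)|+3+(1-e^{-\eps})\inv$.
\end{proof}

A \textit{vertical line} is a geodesic $c:\R\to X$ with $h(c(s))=s$. If $c$ passes through $x$, then $m(x,c(s))=s$ for $s\geq h(x)$. By \eqref{eq:ultra}, vertical lines $c,c'$ through $x,x'$ therefore satisfy
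\begin{equation}\label{eq:merge}
d(c(s),c'(s))\leq4\delta\qquad\text{for }s\geq m(x,x').
\end{equation}

Suppose that $\xi$ is not isolated and that vertical lines cover $X$. (The latter holds in proper, geodesically complete $\CAT(-\kappa)$ spaces.) Then \textit{every horosphere is unbounded}. Indeed, $m(o,x)-h(o)=\lim(x,w_k)_o$. Points approaching a boundary point close to but different from $\xi$ thus have large but bounded $m(o,x)$, and their heights tend to $-\infty$. Raise such a point vertically to the given horosphere. By \eqref{eq:isosceles} its merging height with $o$ stays large, so it is far from $o$.

\subsection{Horocyclic products}

From now on the $X_i$ are as in Theorem \ref{thm:main}. Give $V$ the norm $|v|=\frac12\sum|v_i|$, for which each $\chi_i$ is $1$-Lipschitz.

\begin{definition}
A norm $\|\cdot\|$ on $\R^n$ is \textit{monotone} if it is non-decreasing in each coordinate on $[0,\infty)^n$. It is \textit{admissible} if $\|a\|\geq\frac12\sum a_i$ on $[0,\infty)^n$, with equality when $a=(|v_1|,\dots,|v_n|)$ for some $v\in V$. We give $P$ the path metric induced by $\|(d(p_1,q_1),\dots,d(p_n,q_n))\|$.
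\end{definition}

For $n=2$ this is the definition in \cite{Cap}. The basic example is half the $\ell^1$ norm. The \textit{height map} $\hh:P\to V$, $\hh(p)=(h(p_i))_i$, is $1$-Lipschitz. A choice of vertical lines $c_i$ in $X_i$ defines a \textit{flat} $v\mapsto(c_i(v_i))_i$, which is a length-preserving section of $\hh$. Every point lies on a flat.

\begin{lemma}\label{lem:lift}
For $p\in P$ and $x\in X_i$ there is $q\in P$ with $q_i=x$ and $d(p,q)\leq d(p_i,x)$. If $h(x)=h(p_i)$, then $q$ may be taken to agree with $p$ in all other coordinates.
\end{lemma}

\begin{proof}
Move $p_i$ to $x$ along a geodesic, and compensate for the change in height by moving one other coordinate $p_j$ on a vertical line. By monotonicity, the speed is at most $\|e_i+e_j\|=|e_i-e_j|=1$.
\end{proof}

By \eqref{eq:merge}, at a point of a flat where $v_i\geq m(x,x')$, we can thus \textit{switch} the $i$th line from one through $x$ to one through $x'$ by a path of length at most $4\delta$.

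Throughout, $O(1)$ denotes an error bounded independently of the points and group elements involved.

\begin{definition}\label{def:respect}
A quasi-action of $G$ on $P$ \textit{respects heights} if there are linear maps $A_g:V\to V$ with $\hh(gp)-\hh(gq)=A_g(\hh(p)-\hh(q))+O(1)$.
\end{definition}

\subsection{Millefeuille spaces and confining subsets}\label{subsec:mille}

A \textit{Heintze group} is a group $S=N\rtimes\R$, with $N$ simply connected nilpotent, carrying a left-invariant metric of negative curvature. Let $T$ be a locally finite regular metric tree with a chosen end. The \textit{millefeuille space} $M=\{(s,v)\in S\times T\mid h(s)=h(v)\}$ is a proper $\CAT(-\kappa)$ space with a distinguished boundary point $\infty$ \cite[Section 7]{CCMT}. We allow $S$ or $T$ to be a line.

An isometry of $M$ fixing $\infty$ is a pair of isometries of $S$ and $T$ which fix $\infty$ and change heights equally \cite[Lemma 7.2.1]{CL}. Moreover, $\Isom(S)_\infty=(N\rtimes K_S)\rtimes\R$, where $K_S$ is a compact group of automorphisms of $N$ normalized by $\R$ \cite[Lemma 3.2]{Cap}. We need two further results.

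\begin{theorem}[Margolis \cite{Mar}, with {\cite[Section 7]{CCMT}}]\label{thm:model}
A cobounded quasi-parabolic quasi-action on a proper geodesic hyperbolic space is equivalent to an isometric action on a millefeuille space fixing $\infty$.
\end{theorem}

\begin{proposition}[{\cite[Proposition 4.6]{CCMT}}]\label{prop:confining}
Let $t$ act on a group $U$ by an automorphism $\alpha$. Suppose that $Q=Q\inv\subset U$ satisfies $\alpha(Q)\subset Q$, $\bigcup_k\alpha^{-k}(Q)=U$, and $\alpha^k(QQ)\subset Q$ for some $k\geq0$. Then $\Cay(U\rtimes\langle t\rangle,Q\cup\{t^{\pm1}\})$ is hyperbolic.
\end{proposition}

\section{Isometries respect heights}\label{sec:isom}

This section reduces Theorem \ref{thm:general} to the case of quasi-actions which respect heights.

\begin{proposition}\label{prop:isom}
The action of $\Isom(P)$ on $P$ respects heights.
\end{proposition}

\subsection{A distance formula}

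Let $\rho(p,q)$ be the infimal length of a path in $V$ from $\hh(p)$ to $\hh(q)$ which meets every half-space $\{v_i\geq m(p_i,q_i)\}$. This quantity is non-decreasing in the thresholds $m(p_i,q_i)$. Raising one threshold by $s$ increases it by at most $2s$, since we can add a detour. Projecting to the $i$th coordinate, and adding detours to a straight segment, we get
\begin{equation}\label{eq:compare}
d(p_i,q_i)\leq\rho(p,q)\leq3\sum_jd(p_j,q_j).
\end{equation}
Formulas like the next one are due to Ferragut for two factors \cite{Fer} and to Levitin for higher rank Sol-type groups \cite{Lev}.

\begin{lemma}\label{lem:distance}
$d(p,q)=\rho(p,q)+O(1)$.
\end{lemma}

\begin{proof}
Lift a path competing for $\rho(p,q)$ to a flat through $p$. When it visits the $i$th half-space, switch the $i$th line to one through $q_i$. The lift ends at $q$, so $d\leq\rho+4n\delta$.

Conversely, let $\gamma=(\gamma_i)$ be a rectifiable path from $p$ to $q$, and let $\mu_i$ be the maximal height of $\gamma_i$. Cut $\gamma$ into at most $n+1$ pieces at times where these maxima occur. Let $\sigma$ be the polygonal path in $V$ joining the heights of the successive endpoints. Choose $i$ maximizing $\Delta=m(p_i,q_i)-\mu_i$. Adding detours to $\sigma$ gives
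$$\rho(p,q)\leq\ell(\sigma)+2n\max\{\Delta,0\}.$$
Admissibility gives $\ell(\gamma)\geq\frac12\sum_j\ell(\gamma_j)$. Each piece of each $\gamma_j$ is at least as long as its height difference, and these differences sum to $2\ell(\sigma)$. By \eqref{eq:ultra}, the endpoints of some piece of $\gamma_i$ have merging height at least $m(p_i,q_i)-n\delta$. Applying Lemma \ref{lem:path} to that piece gives $\ell(\gamma)\geq\ell(\sigma)+c'e^{\eps\Delta}-O(1)$ for a fixed $c'>0$. Hence $\ell(\gamma)\geq\rho(p,q)-O(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:isom}}

There are three steps. We recover heights from distances, show that the fibers of $\hh$ are coarsely preserved, and then linearize.

\vspace{.3cm}

\noindent\textbf{Step 1.} \textit{For each finite $F\subset P$ and each $j$, there are $r\in P$ and $b\in\R$ with $d(r,p)=b-h(p_j)+O(1)$ for all $p\in F$. The error does not depend on $F$.}

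Fix $o\in F$. For $i\neq j$, take $r_i$ on a vertical line through $o_i$, higher than all the numbers $m(o_i,p_i)$ with $p\in F$. Then $h(p_i)\leq h(r_i)$ and $m(p_i,r_i)\leq h(r_i)+\delta$. Take $r_j$ on the horosphere of height $-\sum_{i\neq j}h(r_i)$, so far away that $m(r_j,o_j)>m(o_j,p_j)+\delta$ for all $p\in F$. By \eqref{eq:isosceles}, $|m(r_j,p_j)-m(r_j,o_j)|\leq\delta$.

Starting at $\hh(p)$, raise the $j$th coordinate to $m(r_j,p_j)$ while lowering one other coordinate, and then go straight to $\hh(r)$. On the second segment only the $j$th coordinate decreases. The total length is therefore $d(p_j,r_j)$, and the endpoint is within $\delta$ of all the other required half-spaces. By \eqref{eq:compare} and Lemma \ref{lem:distance},
$$d(r,p)=d(r_j,p_j)+O(1)=2m(r_j,o_j)-h(r_j)-h(p_j)+O(1).$$

\noindent\textbf{Step 2.} \textit{If $g$ is an isometry and $\hh(p)=\hh(q)$, then $\hh(gp)=\hh(gq)+O(1)$.}

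Changing one coordinate at a time, we may assume that $p$ and $q$ differ only in coordinate $i$. Choose $s^0,\dots,s^{2n}\in P$ which also differ from $p$ only in coordinate $i$. As horospheres are unbounded, we can arrange that the numbers $m(p_i,s^a_i)$ are pairwise more than $2\delta$ apart, and likewise the numbers $m(q_i,s_i^a)$.

Let $r\in P$. If $m(r_i,p_i)>m(r_i,s_i^a)+\delta$, then $m(p_i,s_i^a)$ is within $\delta$ of $m(r_i,p_i)$ by \eqref{eq:isosceles}. This happens for at most one $a$. For every other $a$ we have $\rho(r,p)\leq\rho(r,s^a)+2\delta$, and so
\begin{equation}\label{eq:generic}
d(r,p)\leq d(r,s^a)+O(1).
\end{equation}
The same holds for $q$, again with at most one exception.

Apply Step 1 to $\{gp,gq,gs^0,\dots,gs^{2n}\}$ for each $j$, and call the resulting points $gr^1,\dots,gr^n$. Some $s=s^a$ satisfies \eqref{eq:generic} for every $r^j$ and for both $p$ and $q$. Then every coordinate of $\hh(gp)-\hh(gs)$ is at least $-O(1)$. The coordinates sum to zero, so the vector is $O(1)$. The same is true of $\hh(gq)-\hh(gs)$, which proves the claim.

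\vspace{.3cm}

\noindent\textbf{Step 3.} Fix a flat $\Phi$, and define the $1$-Lipschitz map $\bar g=\hh\circ g\circ\Phi:V\to V$. By Step 2, $\hh(gp)=\bar g(\hh(p))+O(1)$ for all $p$. Thus $\overline{g\inv}\circ\bar g$ is within $O(1)$ of the identity, and $\bar g$ preserves distances up to $O(1)$. Dilworth \cite{Dil} proved that a self-map of a finite-dimensional normed space which fixes $0$ and distorts distances by at most $C$ lies within $2C$ of a linear isometry. Applying this to $\bar g-\bar g(0)$ gives $A_g$. \qed

\section{Lineal structures and maximum elements}\label{sec:max}

We now prove Parts 1 and 2 for a cobounded quasi-action of $G$ on $P$ which respects heights.

\subsection{Maps to hyperbolic spaces}

Say that a map $f:P\to Z$ \textit{ignores} the index $j$ if $d(f(p),f(q))$ is bounded over all pairs $p,q$ differing only in coordinate $j$. The following lemma involves no group.

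\begin{lemma}\label{lem:key}
Let $Z$ be a geodesic hyperbolic space with a height function. Let $f:P\to Z$ be coarsely Lipschitz, and suppose that $h(f(p))=\lambda(\hh(p))+b+O(1)$, where $0\neq\lambda\in V^*$ and $b\in\R$.
\begin{enumerate}
\item $f$ ignores $j$ unless $\lambda$ is a positive multiple of $\chi_j$.
\item If $f$ ignores every index, then $d(f(p),f(q))\leq C|\lambda(\hh(p)-\hh(q))|+C$ for some $C$.
\item If $\lambda$ is a positive multiple of $\chi_i$, then $d(f(p),f(q))\leq Cd(p_i,q_i)+C$. Here $C$ depends only on $P$, $Z$, $\lambda$, the coarse Lipschitz constants and the bound on the error term.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps$ as in Lemma \ref{lem:chain} for $Z$. Consider a unit speed path $\gamma$ from $p$ to $q$, where $\lambda\hh(p)=\lambda\hh(q)=a$. Define its \textit{cost} to be $\int e^{\eps(\lambda\hh(\gamma(s))-a)}\,ds$. Sampling $f\circ\gamma$ at unit intervals, Lemma \ref{lem:chain} gives
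$$e^{\eps m(f(p),f(q))}\leq O(1)\,e^{\eps(a+b)}(1+\text{cost}).$$
Both $f(p)$ and $f(q)$ have height $a+b+O(1)$. So a bound on the cost gives a bound on $d(f(p),f(q))$.

If $\lambda$ is not a positive multiple of $\chi_j$, fix $u\in V$ with $\chi_j(u)>0>\lambda(u)$. Let $p$ and $q$ differ only in coordinate $j$. Travel in direction $u$ on a flat through $p$ until $v_j\geq m(p_j,q_j)$, switch the $j$th line to one through $q_j$, and travel back to $q$. The integrand decays exponentially in direction $u$, so the cost is uniformly bounded. This proves (1).

Next let $p$ and $p'$ lie on one flat, with $\lambda\hh(p)=\lambda\hh(p')$. Travel from $p$ in a fixed direction in which $\lambda$ decreases, move across by $\hh(p')-\hh(p)$, and travel back to $p'$. If we descend far enough, the middle segment costs at most $1$. Hence $d(f(p),f(p'))=O(1)$.

Now suppose that $\lambda\hh(p)=\lambda\hh(q)$, and let $p'$ be the point over $\hh(q)$ in a flat through $p$. In case (2), changing the coordinates of $p'$ one at a time gives $d(f(p),f(q))=O(1)$. For arbitrary $p,q$, first move $p$ in a flat to the correct level of $\lambda$. In case (3), suppose that $p_i=q_i$. Then $p'_i=q_i$, and $f$ ignores all other indices by (1), so again $d(f(p),f(q))=O(1)$. The general case follows from Lemma \ref{lem:lift}.
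\end{proof}

\begin{proposition}\label{prop:permute}
The maps $A_g$ are coordinate permutations and form a group $W$. If $\chi_jA_g=\chi_i$, then $d((gp)_j,(gq)_j)\leq Cd(p_i,q_i)+C$, with $C$ independent of $g$. In particular, if $W$ fixes $i$, the quasi-action descends to a cobounded quasi-action on $X_i$.
\end{proposition}

\begin{proof}
Restricting to a flat shows that the $A_g$ are unique and uniformly bounded. By uniqueness, $g\mapsto A_g$ is a homomorphism. Apply Lemma \ref{lem:key} to $f(p)=(gp)_j$ and $\lambda=\chi_jA_g$. This map is coarsely onto $X_j$, whose horospheres are unbounded, so the conclusion of (2) fails. By (1), $\chi_jA_g=c_j\chi_{i(j)}$ with $c_j>0$.

Since $A_g$ is invertible and no two $\chi_j$ are positively proportional, $j\mapsto i(j)$ is a permutation. The only linear relation among the $\chi_j$ is $\sum\chi_j=0$, so the $c_j$ are equal. They equal $1$ because the powers of $A_g$ and $A_g\inv$ are bounded. The estimate now follows from (3).
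\end{proof}

\subsection{The functional of a hyperbolic structure}

Fix $o\in P$, and let $G_0$ be the kernel of $G\to W$. For $g\in G_0$ put $\eta(g)=\hh(go)-\hh(o)$. Then $\hh(gp)=\hh(p)+\eta(g)+O(1)$, and hence $\eta(gg')=\eta(g)+\eta(g')+O(1)$.

\begin{proposition}\label{prop:functional}
Let $Z\in\cH(G,P)$ be non-elliptic, with dominating map $f:P\to Z$. Then $Z$ is not of general type. Choose a height function on $Z$ about the fixed point if $Z$ is quasi-parabolic, and about either end if $Z$ is lineal. Then $h\circ f=\lambda\circ\hh+O(1)$ for some $\lambda\in V^*\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $g\in G_0$. The points $x_j=(g^jo)_i$, for $0\leq j\leq k$, have steps bounded in terms of $g$, and their heights differ from $h(x_0)$ by at most $k(|\eta(g)|+O(1))$. By Lemma \ref{lem:chain},
$$m(x_0,x_k)\leq k\big(|\eta(g)|+O(1)\big)+\eps\inv\log k+C_g.$$
This bounds $d(x_0,x_k)$ in each factor. By \eqref{eq:compare} and Lemma \ref{lem:distance}, the stable translation length on $Z$ therefore satisfies
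\begin{equation}\label{eq:tau}
\tau_Z(g)\leq C\big(|\eta(g)|+1\big)\qquad\text{for all }g\in G_0.
\end{equation}
As $\eta$ is bounded on commutators in $G_0$, so is $\tau_Z$. But if $a,b\in G_0$ freely generate a group with quasi-isometrically embedded orbits, then $\tau_Z([a^k,b^k])\to\infty$. So $Z$ is not of general type.

Let $G_1\leq G_0$ be the stabilizer of the chosen boundary point, a subgroup of finite index. There is a quasimorphism $\beta$ on $G_1$ with $h(gz)=h(z)+\beta(g)+O(1)$, and iterating gives $|\beta(g)|\leq\tau_Z(g)+O(1)$. Applying \eqref{eq:tau} to $g\inv g'$, we obtain
$$|\beta(g)-\beta(g')|\leq C|\eta(g)-\eta(g')|+O(1).$$
The orbits of $G_1$ are coarsely dense, so $\eta(G_1)$ is coarsely dense in $V$. Hence $\beta=\phi\circ\eta+O(1)$ for a coarsely Lipschitz $\phi:V\to\R$ which is additive up to bounded error. The limit $\lambda(v)=\lim\phi(kv)/k$ is additive and Lipschitz, hence linear, and it lies at bounded distance from $\phi$. Thus $h\circ f=\lambda\circ\hh+O(1)$ on $G_1o$, and therefore on $P$. Finally $\lambda\neq0$, since $f$ is coarsely onto and $h$ is unbounded.
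\end{proof}

\begin{proof}[Proof of Parts 1 and 2]
If $\R\lambda$ is a $W$-invariant line, the quasi-action descends along $\lambda\circ\hh$ to $\R$. This defines $L_\lambda$. Different lines have different kernels, so they give different structures. Conversely, let $Z$ be lineal with functional $\lambda$. Its height function is a quasi-isometry to $\R$. So $f$ is bounded on a line in a flat exactly when that line is parallel to $\ker\lambda$. By equivariance $\ker\lambda$ is $W$-invariant, and $Z=L_\lambda$.

Suppose that $Z\preceq L_\lambda$ is non-elliptic. Its functional vanishes on $\ker\lambda$, so it is a non-zero multiple of $\lambda$. As height functions are Lipschitz, $L_\lambda\preceq Z$. This proves Part 1.

If $W$ fixes $i$, then $X_i$ has infinite boundary and is not of general type, so it is quasi-parabolic. For $Z\in\cP_i(G)$, the functional of $Z$ vanishes on $\ker\chi_i$. Hence $L_{\chi_i}\preceq Z$, with equality if $Z$ is lineal.

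Finally, let $Z$ be any quasi-parabolic structure in $\cH(G,P)$, with functional $\lambda$. It is not a quasi-line, so by Lemma \ref{lem:key}(2) the map $f$ fails to ignore some index $i$. Then $\lambda$ is a positive multiple of $\chi_i$. Each $g\in G$ fixes the boundary point, so it changes $h\circ f$ by a bounded function. Thus $\lambda A_g=\lambda$, and $W$ fixes $i$. Lemma \ref{lem:key}(3) gives $Z\preceq X_i$. A structure dominated by $X_j$ with $j\neq i$ ignores $i$, so $i$ is unique.
\end{proof}

\section{The branches}\label{sec:branches}

We now prove Parts 3 and 4. Fix an index $i$ fixed by $W$, and assume that $X_i$ is quasi-isometric to a proper geodesic space. This is automatic for geometric actions. In that case every ball of $P$ is covered by finitely many balls of a fixed radius. By Lemma \ref{lem:lift} the same holds in $X_i$, so a separated net in $X_i$ is the vertex set of a locally finite graph quasi-isometric to $X_i$.

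By Theorem \ref{thm:model}, $X_i$ is represented by a millefeuille space $M$. Let $H,U,t,K$ be as in Theorem \ref{thm:main}. The locally compact group $H$ acts properly and cocompactly on $M$. Let $\beta:H\to\R$ be the change in height, so that $U=\ker\beta$. Assume $\beta(t)<0$, put $\alpha(x)=txt\inv$, and take a point $o$ on the axis of $t$, normalizing $h(o)=0$.

The displacement of $u\in U$ along the axis is convex and tends to $0$ at $\infty$. Hence the sets
$$\Omega_k=\{u\in U\mid d(t^ko,ut^ko)\leq1\}=\alpha^k(\Omega_0),\qquad k\in\Z,$$
form a decreasing family of compact symmetric identity neighborhoods in $U$. Their intersection is $K$, and every compact subset of $U$ lies in one of them. Similarly, $d(o,\alpha^k(x)o)\to|\beta(x)|$ for $x\in H$ as $k\to\infty$. So every set on which $\beta$ is bounded lies in $CU$ for some compact $C$, and $U\rtimes\langle t\rangle$ is cocompact in $H$.

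\subsection{Structures and closed subgroups}

Let $\cE(H)$ be the poset of subgroups in Part 3. Let $Z\in\cP_i(G)$, with dominating map $f:M\to Z$. By Section \ref{sec:max}, the functionals of $M$ and $Z$ are positive multiples of $\chi_i$ (for a suitable end, if $Z$ is lineal). Thus $h\circ f=c\,h+O(1)$ with $c>0$. For $x\in H$ define
$$\ell(x)=\sup_{y\in H}d\big(f(yo),f(yxo)\big).$$
Approximating $y$ by an element of $G$ on the two points $o$ and $xo$ shows that all terms of this supremum agree up to $O(1)$. So $\ell$ is symmetric, subadditive and bounded on compact sets, and $\ell(x\inv y)=d(f(xo),f(yo))+O(1)$. Call a subset of $H$ \textit{$Z$-bounded} if $\ell$ is bounded on it. Then $Z\preceq Z'$ if and only if every $Z'$-bounded set is $Z$-bounded. Put
$$E_Z=\Big\{u\in U\ \Big|\ \sup_{k\in\Z}\ell(\alpha^k(u))<\infty\Big\}.$$

\begin{proposition}\label{prop:subgroups}
The $Z$-bounded sets are exactly the subsets of the sets $CE_Z$ with $C\subset H$ compact. The map $Z\mapsto E_Z$ is an anti-isomorphism $\cP_i(G)\to\cE(H)$.
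\end{proposition}

\begin{proof}
\textit{$E=E_Z$ is closed and $Z$-bounded.} Let $a=c|\beta(t)|$ and $u\in U$. The sequences $z_k=f(t^{-k}o)$ and $z'_k=f(ut^{-k}o)$ have uniformly bounded steps and heights $ak+O(1)$. For $k\geq0$, Lemma \ref{lem:chain} bounds $m(z_0,z_k)$ and $m(z_0',z_k')$ by $ak+O(1)$. Also $m(z_0,z_0')=\ell(u)/2+O(1)$. By \eqref{eq:ultra}, $m(z_k,z_k')\leq\max\{ak,\ell(u)/2\}+O(1)$. So there is a constant $c_0$ such that
\begin{equation}\label{eq:contract}
\ell(\alpha^k(u))\leq c_0\qquad\text{whenever }u\in U\text{ and }2ak\geq\ell(u).
\end{equation}
Clearly $E$ is an $\alpha$-invariant subgroup containing $K$. For $u\in E$, applying \eqref{eq:contract} to $\alpha^{-k}(u)$ with $k$ large gives $\ell(u)\leq c_0$. The closure of $E$ is $\alpha$-invariant and lies in the $Z$-bounded set $E\Omega_0$, so it equals $E$.

\textit{Every $Z$-bounded $Y\subset U$ lies in some $\Omega_{-k}E$.} Suppose not. Choose $u_j\in Y$ so that the least $k_j$ with $u_j\in\Omega_{-k_j}E$ tends to infinity. Write
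$$\alpha^{k_j-1}(u_j)=w_jx_j,\qquad w_j\in\Omega_{-1}\setminus\Omega_0E,\quad x_j\in E.$$
Pass to a subsequence with $w_j\to w$. Since $\Omega_0E$ is a neighborhood of $E$ in $U$, we have $w\notin E$. On the other hand, for each $r\in\Z$,
$$\alpha^r(w)=\alpha^r(ww_j\inv)\cdot\alpha^{r+k_j-1}(u_j)\cdot\alpha^r(x_j\inv).$$
For large $j$ the first factor lies in $\Omega_0$, and the second has length at most $c_0$ by \eqref{eq:contract}. The third lies in $E$. So $\ell(\alpha^r(w))$ is bounded independently of $r$, and $w\in E$, a contradiction.

As $\beta$ is bounded on $Z$-bounded sets, the first assertion follows. Applied to $EC$, it shows that $E$ is commensurated. Moreover, $E_Z$ and the family of $Z$-bounded sets determine each other monotonically. Thus $Z\preceq Z'$ if and only if $E_Z\supset E_{Z'}$.

\textit{Surjectivity.} Let $E\in\cE(H)$. Take a compact symmetric identity neighborhood $C_0$ generating $H$, and put $Z=\Cay(H,C_0\cup E)$. Because $E$ is commensurated, the bounded subsets of $H$ in this graph are the subsets of the sets $CE$ with $C$ compact. In particular, each bounded subset of $U$ lies in some $\Omega_{-k}E$. So $Q=E\Omega_0E$ satisfies the hypotheses of Proposition \ref{prop:confining}.

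The group $U\rtimes\langle t\rangle$ acts coboundedly on $Z$, with the same bounded sets as in its Cayley graph for $Q\cup\{t^{\pm1}\}$. The two graphs are therefore quasi-isometric, and $Z$ is hyperbolic. The action of $G$ on $Z$ is cobounded by density, is dominated by $M$, and is non-elliptic because $\beta$ is bounded on the generators. Finally, $E\subset E_Z\subset\Omega_kE$ for some $k$. By $\alpha$-invariance this holds for all $k$, and $\bigcap_k\Omega_kE=KE=E$ by compactness.
\end{proof}

This proves Part 3.

\subsection{Splitting off the nilpotent part}

The next lemma is a variant of Siebert's decomposition of contraction groups \cite{Sie}; see also \cite[Section 6]{CCMT}. If $T$ is not a line, then $\beta(H)$ is discrete. In that case we now choose $t$ so that $\beta(t)$ generates $\beta(H)$, and $o$ over a vertex. Let $v$ be the image of $o$ in $T$.

The group $H$ acts affinely on $\partial S\setminus\{\infty\}=N$. After conjugating the action, assume that $t$ fixes $1\in N$. Let $H'$ be the stabilizer of $1$ in $H$, and put $D=U\cap H'$. Conjugation by $t$, still denoted $\alpha$, contracts the translation group $N\leq\Isom(M)$. It preserves the compact set $K_S\subset\operatorname{End}(\Lie(N))$, so it generates a bounded group of linear maps on the span of $K_S$. Hence its eigenvalues on $\Lie(K_S)$ have modulus one, and $\alpha^{k_j}\to\mathrm{id}$ on $K_S$ for some $k_j\to\infty$. For $x\in D$, the sequence $\alpha^{k_j}(x)$ has a limit point in $K$. It follows that
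\begin{equation}\label{eq:same}
D\text{ and }K\text{ have the same image in }K_S.
\end{equation}

We also use an elementary fact: \textit{if $J,J'\leq N$ are closed and connected, and $J'\subset CJ$ with $C\subset N$ compact, then $J'\leq J$.} Indeed, if $J\neq N$, then $J$ lies in the kernel of a surjection $N\to\R$. The image of $J'$ is bounded, hence trivial, and we induct on dimension inside the kernel.

\begin{lemma}\label{lem:split}
Let $E\leq U$ be closed with $\alpha(E)=E$. Then $J=E\cap N$ is connected and $E=J\rtimes(E\cap D)$. Moreover, $U=N\rtimes D$ and $H=N\rtimes H'$.
\end{lemma}

\begin{proof}
The identity component $E^\circ$ acts trivially on $T$, so it is a closed subgroup of $N\rtimes K_S$. Its Lie algebra is $\alpha$-invariant. Separating eigenvalues by modulus, it is the sum of its intersections with $\Lie(N)$ and $\Lie(K_S)$. Let $J\leq E$ be the connected subgroup given by the first intersection. Then $\alpha(J)=J$, and the orbit $E^\circ\cdot1$ equals $J$.

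The stabilizer $E_v$ is open in $E$, and its projection to $N\rtimes K_S$ is proper. The image is a closed Lie subgroup whose identity component is $E^\circ$, since a Hausdorff quotient of the totally disconnected locally compact group $E_v/E^\circ$ is totally disconnected. This subgroup acts properly on $N$, so $J$ is open in the orbit $E_v\cdot1$.

Let $x\in E$. For large $k$ we have $\alpha^k(x)\in E_v$, and $\alpha^k(x)\cdot1=\alpha^k(x\cdot1)\to1$. Hence $\alpha^k(x\cdot1)\in J$ for large $k$, and $x\cdot1\in J$. This proves that $E=J(E\cap D)$ and $E\cap N=J$.

For $E=U$, the subgroup $J$ is cocompact in $N$, because $U\rtimes\langle t\rangle$ acts cocompactly on $S$. So $J=N$.
\end{proof}

Let $\cE(H')$ be the poset of closed $\alpha$-invariant subgroups $K\leq E'\leq D$ commensurated by $H'$. By density, we may identify $\cI$ with the set of closed connected subgroups of $N$ which are normal in $H$.

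\begin{proposition}\label{prop:product}
The map $(J,E')\mapsto J\rtimes E'$ is an isomorphism of posets $\cI\times\cE(H')\to\cE(H)$.
\end{proposition}

\begin{proof}
Let $E\in\cE(H)$, and write $E=J\rtimes E'$ as in Lemma \ref{lem:split}. Its image $E'$ in $H'=H/N$ is commensurated. The subgroup $J$ is normalized by $K$, hence by $D$, by \eqref{eq:same}. For $x\in H$, commensuration gives $x\inv Jx\subset C_NDE$ for some compact $C_N\subset N$. Applying both sides to $1\in N$ gives $x\inv Jx\subset C_NJ$, and so $x\inv Jx\leq J$. Thus $J\in\cI$.

Conversely, let $(J,E')$ be given. Only commensuration of $JE'$ needs proof. A compact subset of $H$ lies in some $C_NC'$, with $C_N\subset N$ compact and $K_S$-invariant, and $C'\subset H'$ compact. Choose a compact $C''$ with $E'C'\subset C''E'$. Then $JE'C_NC'=JC_NE'C'\subset C_NC''JE'$.
\end{proof}

\subsection{The tree part}

If $T$ is a line, then $D=K$ and $\cE(H')$ is a point. Suppose that it is not, so that $H'=D\rtimes\langle t\rangle$. The stabilizers $D_k=\alpha^k(D_0)$ in $D$ of the vertices $t^kv$ are compact and open. They decrease with $k$, and have union $D$ and intersection $K$.

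Call $B\leq D$ a \textit{vertex group} if $\alpha(B)\leq B$ and $B$ contains some $D_k$. Then $H'$ is an ascending HNN extension of $B$, and we let $T_B$ be its Bass--Serre tree, with edges of length $|\beta(t)|$. A subset of $D$ has bounded orbits in $T_B$ exactly when it lies in some $\alpha^{-k}(B)$. Thus $T_B\in\cP_i(G)$, and its subgroup in $\cE(H)$ is $N\rtimes\bigcap_k\alpha^k(B)$.

\begin{proposition}\label{prop:trees}
The elements of $\cE(H')$ are exactly the subgroups $\bigcap_k\alpha^k(B)$ with $B$ a vertex group, and $B$ can be chosen so that $T_B$ is locally finite. The poset $\cE(H')$ is a lattice whose length is at most the number of prime factors of $[D_0:D_1]$, counted with multiplicity.
\end{proposition}

\begin{proof}
We have just seen that these subgroups lie in $\cE(H')$. Conversely, let $E'\in\cE(H')$. Then $E'D_0\subset D_{-r}E'$ for some $r$, so $E'D_r\subset D_0E'$. The set $D_0E'$ is therefore stable under right multiplication by $E'$ and by $D_r$. Hence the vertex group $B=\langle E',D_r\rangle$ lies in $D_0E'$, and $\bigcap_k\alpha^k(B)=E'$. The index $[B:\alpha(B)]$ is finite because $B/E'$ is compact and $\alpha(B)\supset E'$ is open.

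Put $\mu(E')=[E'\cap D_0:E'\cap D_1]$, the factor by which $\alpha\inv$ scales Haar measure on $E'$. Let $E'\leq E''$ in $\cE(H')$, and put $B''=B\cap E''$. Both $E'$ and $E''$ are increasing unions of compact open subgroups, hence unimodular, so $E''/E'$ has an invariant measure. Comparing the measures of the compact open sets $B''/E'$ and $\alpha(B'')/E'$ gives
$$\mu(E'')/\mu(E')=[B'':\alpha(B'')].$$
If this index is $1$, then $E''=\bigcup_k\alpha^{-k}(B'')=B''\subset\bigcap_k\alpha^k(B)=E'$. So a strict chain in $\cE(H')$ gives a strict chain of divisors of $\mu(D)=[D_0:D_1]$.

Finally, vertex groups are closed under finite intersections, and hence so is $\cE(H')$. A poset of finite length with meets and a maximum is a lattice.
\end{proof}

\begin{proof}[Proof of Part 4]
We have $E_T=N\rtimes K$, so the non-elliptic structures dominated by $T$ correspond to the subgroups $N\rtimes E'$. By Proposition \ref{prop:trees}, all of them are represented by locally finite trees. Thus $\cT\cong\cE(H')^{\mathrm{op}}$, and Propositions \ref{prop:subgroups} and \ref{prop:product} give $\cP_i(G)\cong\cI^{\mathrm{op}}\times\cT$. This is a lattice of finite length, since $\cI$ has length at most $\dim N$.

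Given $(J,E')$, let $T'=T_B$ with $B\subset D_0E'$ as above, or $T'=T$ if $T$ is a line. As $H$ normalizes $J$, it acts isometrically on the Riemannian quotient $J\backslash S$. The fibered product of $J\backslash S$ and $T'$ along heights, with its path metric, is a proper geodesic space on which $H$ acts cocompactly. A set of elements $yx\in N\rtimes D$ has bounded orbits there exactly when the $y$ lie in some $C_NJ$ and the $x$ lie in some $C'E'$, with $C_N$ and $C'$ compact. By Proposition \ref{prop:subgroups}, this space represents the structure with subgroup $J\rtimes E'$. It is a line if $J\rtimes E'=U$. Otherwise Theorem \ref{thm:model} shows that it is equivalent to a millefeuille space. This completes the proofs of Theorems \ref{thm:main} and \ref{thm:general}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{$S$-arithmetic Sol}

The group $G_p=\Z[1/p]^2\rtimes\Z$, with $\Z$ acting by $\operatorname{Diag}(p,1/p)$, acts geometrically and positively on a horocyclic product of two mixed millefeuille spaces \cite[Section 5]{Cap}. For either factor, $H=(\R\times\Q_p)\rtimes\Z$. So $N=\R$ and $[D_0:D_1]=p$, and both $\cI$ and $\cT$ have two elements. Each branch consists of the line, a hyperbolic plane, a $(p+1)$-regular tree, and their fibered product. Hence $|\cH(G_p)|=8$.

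\subsection{Three factors}

Let $R=\F_2[x,x\inv,(1+x)\inv]$. The group $\Gamma=R\rtimes R^\times$ acts geometrically on the horocyclic product of the three trivalent trees associated with the places $0,1,\infty$ of $\F_2(x)$ \cite{BNW}. The group $\mathrm{PGL}_2(\F_2)=\Sym(3)$ acts on $R$ and permutes these trees. So $G=\Gamma\rtimes W$ acts geometrically for each $W\leq\Sym(3)$. By Proposition \ref{prop:trees}, every branch has two elements.

If $W=1$, then $G$ has a circle of lineal structures and three quasi-parabolic ones. If $|W|=2$, then it has two lineal structures and exactly one quasi-parabolic structure. If $W$ is transitive, then $V^*$ has no invariant line, and $\cH(G)=\{\ast\}$.

\subsection{A countably infinite Y-poset}

Let $\Sigma$ be a finite non-abelian simple group and $F=\Sigma\times\Sigma$. Let $G=(F\wr\Z)\rtimes\Sigma$, where $\Sigma$ conjugates all coordinates simultaneously. This group acts geometrically and positively on a Diestel--Leader graph. For either tree, $U=F((x))\rtimes\Sigma$ and $K=\Sigma$, where $F((x))$ is the group of sequences in $F$ with support bounded below. Since $U$ has a compact open normal subgroup $F[[x]]$, commensuration is automatic. So we must list the closed subgroups $E_0\leq F((x))$ invariant under the shift and under $\Sigma$.

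Let $\overline{E_0}$ be the closure of $E_0$ in $\Sigma^{\Z\times\{1,2\}}$. Each coordinate projection of $\overline{E_0}$ is trivial or onto, so $\overline{E_0}$ is a product of diagonal copies of $\Sigma$. The diagonals are untwisted, by $\Sigma$-invariance. None of them meets a row $\Z\times\{j\}$ twice, since a periodic sequence with support bounded below is trivial. The closed normal subgroup $E_0\cap F[[x]]$ of $\overline{E_0}$ contains each simple factor on which it is non-trivial. Shifting, $E_0$ contains every factor, so $E_0=\overline{E_0}\cap F((x))$.

Thus $E_0$ is trivial, the whole group, one of the two rows, or the graph of a power of the shift from one row to the other. Each branch of $\cH(G)$ consists of a minimum, a maximum, and a countably infinite antichain between them.

\end{document}
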